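# Trace formula for noise corrections to eigenvalues, and a Cantor set of Borel singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study strongly hyperbolic polynomial repellers with weak Gaussian noise. For the late noise corrections to the eigenvalues of the evolution operator we prove a trace formula which holds to all orders, with an exponentially small error. Its orbits run from a real or complex critical point of the map to the repeller. Their actions form a bi-Lipschitz copy of the repeller, and this Cantor set is exactly the first cluster of singularities of the Borel transform. Hence, for generic polynomials in this regime, the noise series of the escape rate diverges and is not resurgent, although the series of every trace is resurgent.

---

Trajectories leave a chaotic repeller at a rate fixed by the leading eigenvalue of an evolution operator $\mathcal L$. For an analytic map without noise, this eigenvalue is determined by periodic orbits through the traces $\mathrm{Tr}\,\mathcal L^n$ [1]. With noise of strength $\sigma$, traces and eigenvalues become power series in $\sigma^2$ [2,3].

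The late terms of the series for $\mathrm{Tr}\,\mathcal L$ were found in [4]. Palla, Vattay and Voros [5] treated $\mathrm{Tr}\,\mathcal L^n$ for fixed $n$. A formal saddle point calculation led them to a leading order trace formula, a finite sum over generalised periodic orbits of non-zero momentum. Each trace is a Laplace integral with a polynomial action, so its Borel transform is singular over only finitely many points [6].

These results do not determine the late terms of an eigenvalue, which involve ever longer orbits. Dettmann [7] computed the leading eigenvalue of a quartic map to order $\sigma^{64}$ and fitted the coefficients by a log-periodic law; see also [8]. He identified the growth rate with the action of an orbit from the critical point to the repeller. He also observed that there is a fractal set of such orbits, and left the summation of their contributions open.

In this paper we carry out that summation for strongly hyperbolic polynomial maps, which may be multimodal and may have degenerate or complex critical points. The key results are the trace formula (19) and the description (23) of the Borel transform. They are collected in a theorem after (23), whose main assertion is that *every* orbit of the fractal family produces a singularity. The method is a dispersion relation in the noise variance, in the spirit of Bender and Wu [9].

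We begin with the class of maps. The dynamics is

$$x_{n+1}=f(x_n)+\sigma\xi_n,\qquad f=g/\varepsilon, \tag{1}$$

with independent standard Gaussian $\xi_n$. Here $g$ is a real polynomial with at least two real zeros $z_i$, all simple. Let $G_i$ be the branch of $g^{-1}$ with $G_i(0)=z_i$, and let $e_i=\operatorname{sign}g'(z_i)$. For small $\varepsilon>0$ the repeller $K$ is the Cantor set generated by the contractions $y\mapsto G_i(\varepsilon y)$.

Let $\rho$ be the smallest radius of convergence of the $G_i$, and put $A=\rho^2/2$. Let $V$ be the set of points of $|u|=\rho$ at which some $G_i$ is singular. These are critical values of $g$. We assume:

**(H1)** If $v\in V$, then $-v\notin V$.

For small $\delta$ all $G_i$ continue to the disc $|u|<\rho+4\delta$, slit along the rays $v[1,\infty)$. Choose $R$ so that $|g(x)|\le2\rho$ implies $|x|\le R/2$. Let $D=\{|y|<R\}$, and let $X$ be the Banach algebra of bounded holomorphic functions on $D$. For $\phi\in X$ put

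$$T\phi(u)=\sum_i e_i\,G_i'(u)\,\phi(G_i(u)). \tag{2}$$

Let $k$ be a common multiple of the local degrees of $g$, and let $\alpha_j=j/k$. The Puiseux expansions of the $G_i$ give

$$T\phi(u)=\sum_{j=1}^{k}(1-u/v)^{\alpha_j-1}\,T_{v,j}\phi(u) \tag{3}$$

near $v\in V$. The $T_{v,j}$ are bounded operators from $X$ to the bounded holomorphic functions on $|u-v|<8\delta$.

Put $t=\varepsilon^2\sigma^2$ and $\gamma_t(p)=(2\pi t)^{-1/2}e^{-p^2/2t}$. The substitution $u=g(x)$ turns the weak noise expansion of the evolution operator into $\varepsilon L(t)$, where

$$L(t)\phi(y)=\sum_{n\ge0}\frac{t^n}{2^n n!}\,(T\phi)^{(2n)}(\varepsilon y). \tag{4}$$

The operator $L_0=L(0)$ is compact. Let $\nu_0\ne0$ be an algebraically simple eigenvalue, with eigenfunction $\phi_0$ and eigenfunctional $\mu_0$ normalised by $\langle\mu_0,\phi_0\rangle=1$. Perturbation theory gives a formal eigenvalue

$$\nu(t)=\sum_{N\ge0}\nu_Nt^N .$$

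By Ruelle's fixed point formula [1], the traces of the powers of $\varepsilon L(t)$ are the series studied in [5]. Thus $\varepsilon\nu(\varepsilon^2\sigma^2)$ is the series obtained from the spectral determinant in [3,7]. Our second assumption is:

**(H2)** For each $v\in V$ there is a $j<k$ with $T_{v,j}\phi_0\not\equiv0$.

We check at the end that both assumptions hold for the leading eigenvalue of a generic $g$.

Below, $C$ denotes large constants depending only on $g$. Estimates in $\varepsilon$ are uniform in all other indices. The small numbers $\delta,\eta,r$ are chosen in this order and depend only on $g$; then $\varepsilon$ is taken small. Constants in estimates for $t\to0$ or $N\to\infty$ may depend on $\varepsilon$, on $\nu_0$ and on the word length $m$, unless we say otherwise.

Next we construct the orbits. Fix $v\in V$. To each word $w=i_1\dots i_m$ we attach a function $\Phi_w\in X$ by

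$$\Phi_\emptyset(y)=\tfrac12(v-\varepsilon y)^2,\qquad \Phi_{wi}(y)=\Theta(p_*(y),y),\qquad \Theta(p,y)=\tfrac12p^2+\Phi_w(G_i(\varepsilon y+p)), \tag{5}$$

where $p_*(y)$ is the stationary point of $\Theta$ near $p=0$. Write $A_w=\Phi_w(0)$ and $\lambda_w=\Phi_w'(0)$.

To see that this is well defined, suppose that $|\Phi_w'/\lambda_w-1|\le\frac12$ on $D$ and $|\lambda_w|\le\rho\varepsilon$. Both hold for the empty word. On $|p|<4\delta$, Cauchy's estimates give

$$\Theta_p=p+O(\lambda_w),\qquad \Theta_{pp}=1+O(\lambda_w),\qquad \Theta_{py}=O(\varepsilon\lambda_w).$$

By Rouché's theorem there is a unique stationary point, and $p_*=O(\lambda_w)$. The map $x_*(y)=G_i(\varepsilon y+p_*(y))$ satisfies $x_*=z_i+O(\varepsilon)$ and $x_*'=O(\varepsilon)$. Moreover

$$\Phi_{wi}'(y)=-\varepsilon p_*(y)=\varepsilon\,\Phi_w'(x_*)\,G_i'(\varepsilon y+p_*)=\varepsilon\,\Phi_w'(z_i)\,G_i'(0)\,(1+O(\varepsilon)). \tag{6}$$

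This closes the induction. For all words it gives

$$\Phi_w'=\lambda_w(1+O(\varepsilon)),\qquad \lambda_{wi}=\varepsilon\lambda_wG_i'(0)(1+O(\varepsilon)),\qquad A_{wi}=A_w+\lambda_w(z_i+O(\varepsilon)). \tag{7}$$

Hence the disc $\Delta_w=\{|s-A_w|\le2R|\lambda_w|\}$ contains $\Phi_w(D)$. The discs $\Delta_{wi}$ lie inside $\Delta_w$, at mutual distances comparable to $|\lambda_w|$. Each infinite word $\omega$ therefore determines a point $A_\omega$, and these points form a Cantor set $\mathcal C_v$ within $O(\varepsilon)$ of $v^2/2$.

Start at $x_{m+1}=y$ and apply the successive maps $x_*$. This gives points $x_m,\dots,x_1$, with stationary kicks $p_{m+1},\dots,p_2$. With $p_1=v-\varepsilon x_1$, equations (5) and (6) say that

$$x_{l+1}=f(x_l)-\frac{p_{l+1}}{\varepsilon},\qquad p_{l+1}=\frac{p_l}{f'(x_l)},\qquad \Phi_w(y)=\frac12\sum_{l=1}^{m+1}p_l^2 . \tag{8}$$

These are the Newtonian equations and the action of [5], with the momentum rescaled by $-\varepsilon$. The orbit starts from a critical point $x_0$ with $g(x_0)=v$.

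Since the maps $x_*$ contract, the orbit converges as $w$ increases to an infinite word $\omega$. The limit is the orbit considered in [7], and its action is $A_\omega$. By (8) it is determined by its point $x_1(\omega)$, so the map $\omega\mapsto x_1(\omega)$ is injective.

Let $x_l^0$ be the deterministic orbit with the same itinerary and end point. We have $|p_{l+1}|\le(C\varepsilon)^l$ and $|x_l-x_l^0|\le C\varepsilon|x_{l+1}-x^0_{l+1}|+C|p_{l+1}|$. Therefore

$$|x_l-x_l^0|\le(C\varepsilon)^l. \tag{9}$$

It follows that $\lambda_w=-\varepsilon p_1/\prod_lf'(x_l)$ is comparable to $1/\prod_lf'(x^0_l)$, uniformly in $w$. Two points of $K$ whose longest common prefix is $w$ lie at a distance comparable to the latter quantity. The corresponding points of $\mathcal C_v$ lie at a distance comparable to $|\lambda_w|$. Thus *the coding is a bi-Lipschitz map from $K$ onto $\mathcal C_v$.*

We now realise (4) by actual operators in every direction of the $t$ plane. Choose increasing angles $\theta_\ell$, periodic modulo $\pi$, with gaps smaller than $\eta$. They are to avoid the directions of $V$ modulo $\pi$, and each gap is to contain at most one such direction. This is possible by (H1). On the sector $2\theta_{\ell-1}<\arg t<2\theta_{\ell+1}$, $0<|t|\le t_0$, define

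$$L^{(\ell)}(t)\phi(y)=\int_{-(\rho+2\delta)e^{\mathrm i\theta_\ell}}^{(\rho+2\delta)e^{\mathrm i\theta_\ell}}\gamma_t(p)\,T\phi(\varepsilon y+p)\,dp . \tag{10}$$

This operator is holomorphic in $t$ and has the asymptotic expansion (4) in norm. For small $t_0$ it has a simple eigenvalue $\nu^{(\ell)}(t)$ near $\nu_0$. Applying the spectral projection to $\phi_0$ and $\mu_0$ gives eigenvectors $\phi^{(\ell)}$ and $\mu^{(\ell)}$.

Where two sectors overlap, Cauchy's theorem writes $L^{(\ell+1)}-L^{(\ell)}$ as an integral over two arcs of $|p|=\rho+2\delta$, plus an integral along a slit if there is one in the gap. The arcs contribute $O(e^{-(A+2r)/|t|})$, and the slit contributes $O(e^{-A/2|t|})$. By the resolvent identity, the same bounds hold for the differences of eigenvalues and eigenvectors.

We use the Cauchy–Heine theorem [10]. Let $F^{(\ell)}$ be bounded holomorphic Banach space valued functions on these sectors, with differences $O(e^{-A/2|t|})$ on the overlaps. Choose any ray in each overlap. Then, between consecutive rays, $F^{(\ell)}(t)$ equals

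$$\sum_{\ell'}\frac1{2\pi \mathrm i}\int\frac{F^{(\ell'+1)}(t')-F^{(\ell')}(t')}{t'-t}\,dt'$$

plus a single function holomorphic at $0$.

Expanding the kernel has two consequences. The first is the dispersion relation

$$\nu_N=\sum_{v\in V}\frac1{2\pi\mathrm i}\int_0^{t_0e^{\mathrm i\vartheta_v}}\frac{\nu^+(t)-\nu^-(t)}{t^{N+1}}\,dt+O\!\left(\frac{N!}{(A+2r)^N}\right). \tag{11}$$

Here $\vartheta_v=2\arg v$. The superscripts $+$ and $-$ refer to the contours just counterclockwise and just clockwise of $v$. Powers of $t$, and later of $\Phi_w$, are taken with argument near $\vartheta_v$.

The second consequence is that, on the ray $\arg t=\vartheta_v$, each such family is *Gevrey*. By this we mean

$$\Big\|F(t)-\sum_{n<N}F_nt^n\Big\|\le\text{const}\cdot N!\,(|t|/r)^N\quad\text{for all }N\ge0 . \tag{12}$$

Products of Gevrey functions are Gevrey, because $\sum_{n\le N}n!(N-n)!\le3N!$. A function which is $O(e^{-r/|t|})$ is Gevrey with zero coefficients. In particular $\phi^-$, $\mu^+$, $1/\nu^+$ and $1/\langle\mu^+,\phi^-\rangle$ are Gevrey.

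It remains to compute the jump in (11). By (3), up to $O(e^{-(A+2r)/|t|})$,

$$(L^+-L^-)\phi(y)=\sum_{j<k}2\mathrm i\sin(\pi\alpha_j)\,v\int_0^{\delta/\rho}\zeta^{\alpha_j-1}\,\gamma_t(v+v\zeta-\varepsilon y)\,T_{v,j}\phi(v+v\zeta)\,d\zeta . \tag{13}$$

Take $v\zeta(v-\varepsilon y)+v^2\zeta^2/2$ as the integration variable. Each term becomes a Laplace integral of a power times a bounded holomorphic function, to which Watson's lemma applies with Gevrey bounds. Absorbing the exponentially small errors into the amplitudes, we obtain the identity

$$(L^+-L^-)\phi^-=2\pi\mathrm i\sum_{j<k}t^{\alpha_j-1/2}\,e^{-\Phi_\emptyset/t}\,a_{\emptyset,j}(t), \tag{14}$$

with Gevrey functions $a_{\emptyset,j}(t)\in X$.

We shall need their first non-zero coefficient. Expand $T_{v,j}\phi^-(v+v\zeta)\sim\sum d_{n,l}t^n\zeta^l$. By (H2), for some $j$ the $d_{n,l}$ are not all zero. Let $n_0$ be the least $n+l$ with $d_{n,l}\ne0$. Then the expansion of $a_{\emptyset,j}$ starts at order $t^{n_0}$, with coefficient

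$$a_{\emptyset,j,n_0}(y)=\frac{v\sin\pi\alpha_j}{\pi\sqrt{2\pi}}\sum_{n+l=n_0}d_{n,l}\,\Gamma(\alpha_j+l)\,[v(v-\varepsilon y)]^{-\alpha_j-l}. \tag{15}$$

The powers are distinct, so this function has only finitely many zeros.

Now write $L^+=\sum_iL_i^+$ according to the branches in (2), and define operators $M_{w,i}(t)$ on $X$ by

$$L_i^+\big(e^{-\Phi_w/t}b\big)=e^{-\Phi_{wi}/t}\,M_{w,i}(t)\,b . \tag{16}$$

The integral for $M_{w,i}$ has the phase $\Theta(p,y)-\Phi_{wi}(y)$, which equals $p^2/2+O(\varepsilon)$ on the whole contour. The part $|p|\ge\delta/2$ is therefore $O(e^{-r/|t|})$.

On $|p|<2\delta$ the phase is $q^2/2$ in a holomorphic coordinate $q=p+O(\varepsilon)$. After straightening the contour, the central part is a Gaussian integral in $q$ of a function holomorphic and bounded by $C\|b\|$ on $|q|\le\delta$. Taylor's formula and the Gaussian moments $(2n-1)!!\,t^n$ show that $M_{w,i}$ is Gevrey. The constant in (12) is at most $C$, *uniformly in $w$ and $\varepsilon$*. The leading coefficient is

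$$M_{w,i}(0)\,b(y)=e_i\,G_i'(\varepsilon y+p_*)\,\Theta_{pp}^{-1/2}\;b(x_*(y)). \tag{17}$$

Define $a_{wi,j}=M_{w,i}\,a_{w,j}$. The eigenvalue equations give, for every $m$,

$$(\nu^+-\nu^-)\langle\mu^+,\phi^-\rangle=\langle\mu^+,(L^+-L^-)\phi^-\rangle=(\nu^+)^{-m}\langle\mu^+,(L^+)^m(L^+-L^-)\phi^-\rangle .$$

Inserting (14) and (16), we get the exact formula

$$\nu^+-\nu^-=2\pi\mathrm i\sum_{|w|=m}\sum_{j<k}t^{\alpha_j-1/2}\big\langle h_{w,j}(t),e^{-\Phi_w/t}\big\rangle,\qquad
\langle h_{w,j},b\rangle=\frac{\langle\mu^+,a_{w,j}\,b\rangle}{(\nu^+)^m\langle\mu^+,\phi^-\rangle}. \tag{18}$$

The functionals $h_{w,j}(t)\sim\sum_nh_{w,j,n}t^n$ are Gevrey. Each coefficient is obtained from finitely many orders of perturbation theory.

Insert (18) into (11), and keep the $N'=\lceil\kappa N\rceil$ terms with $n<\kappa N$, where $\kappa=r/3A$. By (12), the remainder contributes at most a constant times

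$$N'!\,r^{-N'}\,(N-N')!\,(A-C\varepsilon)^{N'-N}\le\text{const}\cdot N!\,3^{-\kappa N}(A-C\varepsilon)^{-N}.$$

Extending the retained integrals to infinity costs at most $N'!\,\text{const}^N$, and they then become Gamma functions. So there is an $r_1>0$, depending only on $g$, such that for every fixed $m$

$$\boxed{\;\nu_N=\sum_{v\in V}\ \sum_{|w|=m}\ \sum_{j<k}\ \sum_{n<\kappa N}\Gamma(\beta)\,\big\langle h_{w,j,n},\Phi_w^{-\beta}\big\rangle+O\!\left(\frac{N!}{(A+r_1)^N}\right),\qquad \beta=N+\tfrac12-\alpha_j-n.\;} \tag{19}$$

This is the trace formula for the eigenvalue. The actions have modulus $A+O(\varepsilon)$, so the error is exponentially smaller than $N!\,|A_\omega|^{-N}$ for every orbit.

The leading weights have the same form as in [5]. Let $H_w(y)$ be the Hessian of the action in (8) with respect to $x_1,\dots,x_m$. Eliminating these variables one at a time gives $\det H_w=\prod_lg'(x_l)^2\,\Theta_{pp}$. With (15) and (17) this yields

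$$\langle h_{w,j,0},b\rangle=\frac{v\,T_{v,j}\phi_0(v)}{\sqrt{2\pi}\,\Gamma(1-\alpha_j)\,\nu_0^m}\Big\langle\mu_0,\frac{(vp_1)^{-\alpha_j}\,b}{\sqrt{\det H_w}}\Big\rangle , \tag{20}$$

where the root is the one which is positive at $\varepsilon=0$.

To find out which orbits really contribute, we pass to the Borel transform of $t^{1/2}\nu(t)$,

$$B(s)=\sum_{N\ge0}\frac{\nu_N\,s^{N-1/2}}{\Gamma(N+\frac12)} . \tag{21}$$

Multiplying a series by $t^{1/2}$ does not affect its resurgence, and it avoids logarithms here.

Let $E(z)=\sum_Nz^N/\Gamma(N+\frac12)$. This function is $O((1+|z|^{1/2})(1+e^{\operatorname{Re}z}))$, and $E(z)-z^{1/2}e^z$ is bounded for $|\arg z|\le\pi/4$. By (11),

$$s^{1/2}B(s)=\sum_v\frac1{2\pi\mathrm i}\int(\nu^+-\nu^-)\,E(s/t)\,\frac{dt}t$$

plus a function holomorphic in $|s|<A+2r$. Hence $s^{1/2}B$ is holomorphic in the part of that disc where $\operatorname{Re}(se^{-\mathrm i\vartheta_v})<A-C\varepsilon$ for all $v$.

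Put $\Omega_v=\{|s-v^2/2|<r/4\}$. By (H1), the rays of the other points of $V$ give functions holomorphic in $\Omega_v$. Writing $\equiv$ for equality modulo such functions, we have

$$B(s)\equiv\frac1{2\pi\mathrm i}\int_0^{t_0e^{\mathrm i\vartheta_v}}(\nu^+-\nu^-)\,e^{s/t}\,t^{-3/2}\,dt \tag{22}$$

on $\Omega_v\cap\{|s|<A-C\varepsilon\}$.

Rotate $t$, $s$ and $\Phi_w$ so that the ray is positive. Put $\tau=1/t$ and $z=\Phi_w-s\in X$, so that $\|z\|<r/2$ for $s\in\Omega_v$. Each term of (18) contributes $\int_{1/t_0}^\infty\tau^{-\alpha}\langle h,e^{-\tau z}\rangle\,d\tau$.

Truncate the expansion of $h$ at $n\le r\tau$. The remainder is $O(\tau^{1/2}e^{-r\tau})$, so its integral is holomorphic in $\Omega_v$. The $n$-th term is integrated from $\tau_n=\max(1/t_0,n/r)$, and

$$\int_{\tau_n}^\infty\tau^{-\alpha-n}e^{-\tau z}\,d\tau=\Gamma(1-\alpha-n)\,z^{n+\alpha-1}-\sum_{l\ge0}\frac{(-z)^l\,\tau_n^{\,l+1-\alpha-n}}{l!\,(l+1-\alpha-n)} .$$

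The last sum is $O(\tau_n^{1-\alpha-n}e^{r\tau_n/2})$. Multiplied by $\|h_n\|=O(n!\,r^{-n})$, it is $O(ne^{-n/2})$. These terms therefore add up to a function holomorphic in $\Omega_v$. We conclude that, for every $m$,

$$\boxed{\;B\equiv\sum_{|w|=m}\sum_{j<k}B_{w,j},\qquad B_{w,j}(s)=\sum_{n\ge0}\Gamma(1-\alpha_j-n)\,\big\langle h_{w,j,n},(\Phi_w-s)^{n+\alpha_j-1}\big\rangle .\;} \tag{23}$$

The series $B_{w,j}$ converges geometrically and continues along every path in $\Omega_v\setminus\Delta_w$. A circuit of $\Delta_w$ multiplies it by $e^{2\pi\mathrm i\alpha_j}$. We can now state the main result.

**Theorem.** *Let $g$ satisfy (H1). There is an $\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$ and every simple eigenvalue $\nu_0\ne0$ satisfying (H2).*

*(a) The late terms obey (19).*

*(b) For each $v\in V$, the function $B$ continues analytically from $\Omega_v\cap\{|s|<A-C\varepsilon\}$ along every path in $\Omega_v\setminus\mathcal C_v$. No branch obtained in this way extends holomorphically to a neighbourhood of any point of $\mathcal C_v$. The set $\mathcal C_v$ is bi-Lipschitz to the repeller, and so has the same Hausdorff dimension.*

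*(c) We have $\limsup_N|\nu_N/N!|^{1/N}=1/\min_{v,\omega}|A_\omega|$, and the series $\nu(t)$ is not resurgent.*

*Statements (b) and (c) also hold for the rate $-\log(\varepsilon\nu(t))$.*

*Proof.* Part (a) and the bi-Lipschitz property were proved above. A compact path which avoids $\mathcal C_v$ avoids all $\Delta_w$ with $|w|=m$ once $m$ is large, so (23) gives the continuation.

Suppose that some branch is holomorphic on a disc $U$ which meets $\mathcal C_v$. Choose $j$ and $n_0$ as in (15). The disc contains uncountably many points $A_\omega$, and $\omega\mapsto x_1(\omega)$ is injective. We may therefore fix $A_\omega\in U$ with $a_{\emptyset,j,n_0}(x_1(\omega))\ne0$. Let $w$ be the prefix of $\omega$ of large length $m$.

Prolong the path within $U$, avoiding the discs of level $m$, to a thin annulus around $\Delta_w$. The terms of (23) with other words are holomorphic across $\Delta_w$. Hence a sum $\sum_{j'}c_{j'}B_{w,j'}$ with $|c_{j'}|=1$ is single valued on the annulus. The monodromy factors $e^{2\pi\mathrm i\alpha_{j'}}$ are distinct and different from $1$, so every $B_{w,j'}$ vanishes identically.

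Put $\chi_w=(\Phi_w-A_w)/\lambda_w$, and expand $B_{w,j}$ in powers of $A_w-s$ outside $\Delta_w$. Recall that $h_{w,j,n}=0$ for $n<n_0$. The vanishing of the coefficient of $(A_w-s)^{n_0+\alpha_j-1-l}$ reads

$$\sum_{n\ge0}\frac{(-\lambda_w)^n}{(n+l)!}\,\big\langle h_{w,j,n_0+n},\chi_w^{\,n+l}\big\rangle=0,\qquad l=0,1,2,\dots \tag{24}$$

We show that only the term $n=0$ survives as $m\to\infty$. The norm $\|F\|_\varrho=\sum_n\|F_n\|\varrho^n/n!$ is submultiplicative. Fix $\varrho\le r/2$ so small that $\|\nu_0/\nu\|_\varrho\le2$. Since $\|M_{w,i}\|_\varrho\le C$, we get

$$\|\nu_0^mh_{w,j}\|_\varrho\le\text{const}\cdot C^m ,$$

where the constant is independent of $m$. After multiplication by $\nu_0^m$, the terms $n\ge1$ of (24) thus total $O(C^m|\lambda_w|)$.

The functional in the term $n=0$ is $\nu_0^mh_{w,j,n_0}=a_{w,j,n_0}\,\mu_0$. By (17),

$$a_{w,j,n_0}(y)=Q_w(y)\,a_{\emptyset,j,n_0}(x_1),$$

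where $x_1$ is the first point of the orbit (8) ending at $y$. Here $Q_w$ is a product of $m$ factors, each of the form $|G_i'(0)|(1+O(\varepsilon))$. The maps $x_*$ contract by $O(\varepsilon)$, so

$$|Q_w|\ge C^{-m},\qquad Q_w(y)/Q_w(0)=1+O(\varepsilon).$$

Also $x_1\to x_1(\omega)$ uniformly in $y$. For large $m$, therefore, the functions $b_w=a_{w,j,n_0}/a_{w,j,n_0}(0)$ are uniformly bounded above and away from zero. Equation (24) becomes

$$\langle\mu_0,b_w\chi_w^{\,l}\rangle=O(C^{2m}|\lambda_w|)=O\big((C^3\varepsilon)^m\big)\longrightarrow0 . \tag{25}$$

Along a subsequence, $b_w\to b$ and $\chi_w\to\chi$ locally uniformly on $D$. The limit $b$ has no zeros. By (7), $|\chi'-1|\le\frac12$, so $\chi$ is univalent. Since $\mu_0=\nu_0^{-1}L_0^*\mu_0$, the functional $\mu_0$ is continuous for uniform convergence on $|y|\le R/2$. Hence $\langle\mu_0,b\chi^l\rangle=0$ for all $l$.

Runge's theorem on the simply connected domain $\chi(D)$ shows that the functions $b\chi^l$ span a dense subspace of the holomorphic functions on $D$. So $\mu_0=0$, a contradiction. This proves (b).

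Outside the discs $\Omega_v$, the function $s^{1/2}B$ is holomorphic up to a radius exceeding $A$ by an amount independent of $\varepsilon$. By (b) and the monodromy theorem, its radius of convergence is therefore $\min|A_\omega|$. This is the growth rate in (c).

Resurgence means endless continuability [11]. It requires that for each $\Lambda$ there be a finite set such that $B$ continues along all paths of length at most $\Lambda$ avoiding that set. But every point of $\mathcal C_v$ is the end point of a path of uniformly bounded length which otherwise avoids $\mathcal C_v$ and any given finite set. To construct it, pass from each $\Delta_w$ to the next disc at a cost $O(|\lambda_w|)$. Choosing the end point outside the finite set contradicts (b).

Finally, the jump of $\log\nu$ is $(\nu^+-\nu^-)\big(1/\nu^++O(e^{-A/2|t|})\big)$. This multiplies each $h_{w,j}$ by one and the same scalar Gevrey function with non-zero leading term, and the argument is unchanged. ∎

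Let us now see when the assumptions hold. As $\varepsilon\to0$, the operator $L_0$ tends in norm to the rank one operator $\phi\mapsto\sum_i|G_i'(0)|\phi(z_i)$. Its leading eigenvalue is therefore simple, with $\phi_0=1+O(\varepsilon)$. For this eigenvalue, (H2) holds for small $\varepsilon$ whenever $T1$ is singular at each $v\in V$.

If $v$ is real, then $T1=\sum_i|G_i'|$ on $[0,v)$, and this is unbounded. Suppose that $v$ is not real and is the value of a single critical point. We claim that only one branch is singular at $v$, so that $T1$ is singular too.

If both $G_i$ and $G_{i'}$ were singular, the arcs $G_i([0,v])$, $G_{i'}([0,v])$ and their conjugates would form a Jordan curve on which $|g|\le\rho$. By the maximum principle, $|g|<\rho$ on the real interval between $z_i$ and $z_{i'}$. The identity $G_i(g(x))=x$ would continue along that interval and give $z_i=z_{i'}$.

Thus *the theorem applies to the escape rate whenever $g^2$ takes distinct values at the distinct critical points of $g$.* This is a generic condition.

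As an example we take $g=1-x^k$ with $k$ even. Up to an affine change of variable this is the family of [8], which contains the logistic map and the quartic map of [5]. Here $V=\{1\}$ and

$$T\phi(u)=\frac2k\sum_{n\ge0}\frac{\phi^{(2n)}(0)}{(2n)!}\,(1-u)^{(2n+1)/k-1}.$$

No exponent is an integer, and $T\phi_0\ne0$ when $\nu_0\ne0$. So (H2) holds for *every* non-zero simple eigenvalue. Label the branches by $z_i=\pm1$. Solving (8) to second order gives

$$A_\omega=\frac12-\varepsilon\omega_1+\varepsilon^2\Big(\frac12+\frac{\omega_1\omega_2}{k}-\frac1{2k^2}\Big)+O(\varepsilon^3). \tag{26}$$

By the signs in (7), the least action belongs to $\omega=(+,-,-,\dots)$. This is the itinerary which Dettmann found numerically [7].

For the leading eigenvalue of this family the sum over orbits takes a closed form. The functional $\mu_0$ is then a positive measure on $K$. The uniform bounds on $M_{w,i}$ give

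$$\nu_0^m\sum_jt^{\alpha_j}h_{w,j}(t)=t^{1/k}a_{w,1,0}\,\mu_0+O(C^mt^{2/k}),\qquad a_{w,1,0}\ge\text{const}\cdot C^{-m}\ \text{ on }K,$$

with constants independent of $w$.

Use (18) in (11) with $m=\lfloor\log N/(4k\log C)\rfloor$. For small $\varepsilon$ we have $N|\lambda_w|\to0$, so $\Phi_w^{-N}$ is constant on $D$ up to a factor $1+o(1)$. The error for each word, relative to its main term, is $O(C^{2m}N^{-1/k})\to0$.

In the main term (20) substitute $y=f^m(x)$, with $x$ in the cylinder of $w$. The eigenvalue equation turns $\nu_0^{-m}d\mu_0(y)$ into $\prod_l|g'(x_l^0)|\,d\mu_0(x)$. Summing over the words, we obtain

$$\nu_N\sim\frac{2\phi_0(0)\,\Gamma(N+\frac12-\frac1k)}{k\sqrt{2\pi}\,\Gamma(1-\frac1k)}\int_K\frac{W(\omega)\,d\mu_0(\omega)}{A_\omega^{\,N+1/2-1/k}},\qquad
W=p_1^{-1/k}\lim_{m\to\infty}\frac{\prod_{l\le m}|g'(x_l^0)|}{\sqrt{\det H_w}} . \tag{27}$$

The limit is uniform and positive, because by (9) its $l$-th factor is $1+O((C\varepsilon)^l)$. The finite sum over generalised periodic orbits in [5] has become an integral over the repeller.

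To summarise, the late noise corrections to the eigenvalues of a strongly hyperbolic polynomial repeller obey a trace formula, valid to all orders with an exponentially small error. Every orbit from the relevant critical points to the repeller contributes. The Borel plane therefore contains a copy of the repeller, and resurgence, which holds for each trace, is lost in the passage to the spectrum.

The theorem describes the first cluster of Borel singularities and requires $\varepsilon<\varepsilon_0$. We have not computed $\varepsilon_0$, and we make no claim for the particular quartic map of [5], for which $\varepsilon\approx0.59$.

---

[1] D. Ruelle, Invent. Math. **34**, 231 (1976).

[2] P. Cvitanović, C. P. Dettmann, R. Mainieri and G. Vattay, J. Stat. Phys. **93**, 981 (1998); Nonlinearity **12**, 939 (1999).

[3] P. Cvitanović, N. Søndergaard, G. Palla, G. Vattay and C. P. Dettmann, Phys. Rev. E **60**, 3936 (1999).

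[4] N. Søndergaard, G. Palla, G. Vattay and A. Voros, *Asymptotics of high order noise corrections*, arXiv:chao-dyn/9911016.

[5] G. Palla, G. Vattay and A. Voros, *Trace formula for noise corrections to trace formulas*, arXiv:nlin/0010004.

[6] F. Pham, *Vanishing homologies and the n variable saddlepoint method*, Proc. Symp. Pure Math. **40**, Part 2, 319 (1983).

[7] C. P. Dettmann, *Fractal asymptotics*, Physica D **187**, 214 (2004).

[8] C. P. Dettmann and T. B. Howard, Physica D **238**, 2404 (2009).

[9] C. M. Bender and T. T. Wu, Phys. Rev. D **7**, 1620 (1973).

[10] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations* (Springer, New York, 2000).

[11] B. Candelpergher, J.-C. Nosmas and F. Pham, *Approche de la résurgence* (Hermann, Paris, 1993); S. Kamimoto and D. Sauzin, *Iterated convolutions and endless Riemann surfaces*, arXiv:1610.05453.
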